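\documentclass{amsart}
\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tl}{\triangleleft}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Spheres, double covers, and Stokes matrices]{Spheres, double covers, and descent\\ for Stokes matrices}
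\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Whang identified the moduli of points on spheres of dimension $0$, $1$, and $3$ with moduli of local systems on surfaces. They deduced that the integral Stokes matrices of rank $4$ with a given Coxeter polynomial of nonzero discriminant form finitely many braid group orbits. We give short proofs of both theorems. The first follows by restricting a representation to a subgroup of index two. The second follows by an elementary descent, which also determines exactly the polynomials for which finiteness holds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:1}
\subsection{\unskip}
Let $q$ be a nondegenerate quadratic form on $\C^m$, with bilinear form normalized by $\langle v,v\rangle=q(v)$, and let $S(m)$ be the sphere $q=1$. Write $u\tl v=2\langle u,v\rangle u-v$. The standard generators of the braid group $B_r$ act on $S(m)^r$ by
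\begin{equation}\label{eq:move}
\sigma_i\colon(\dots,u_i,u_{i+1},\dots)\mapsto(\dots,u_i\tl u_{i+1},u_i,\dots),
\end{equation}
and the action passes to the quotients
$$A(r,m)=S(m)^r\git\SO(m),\qquad A'(r,m)=S(m)^r\git\Ort(m).$$
In the Clifford algebra $\Cl(q)$, where $v^2=q(v)$, the sphere generates the algebraic group $\Pin(m)$. The \emph{Coxeter invariant} of a point $[u_1,\dots,u_r]$ of $A(r,m)$ or $A'(r,m)$ is the class of the Clifford product $u_1\cdots u_r$ in $\Pin(m)\git\SO(m)$ or $\Pin(m)\git\Ort(m)$, respectively.

Write $r=2g+n$ with $n\in\{1,2\}$. The compact oriented surface $\Sigma_{g,n}$ of genus $g$ with $n$ boundary curves is a regular neighborhood of a chain of $r-1$ simple closed curves. The left Dehn twists along these curves define an embedding of $B_r$ in the pure mapping class group $\Gamma_{g,n}$. For a complex reductive group $G$, both groups therefore act on
$$X(\Sigma_{g,n},G)=\Hom(\pi_1(\Sigma_{g,n}),G)\git G.$$
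The \emph{boundary monodromy} of a point of this space is the element of $(G\git G)^n$ obtained by evaluation on the boundary curves. Our first goal is a short proof of the following theorem of Fan and Whang \cite[Theorem 1.1]{FW}.

\begin{theorem}\label{mainthm}
For every $r\geq3$, there are $B_r$-equivariant isomorphisms of complex varieties
\begin{enumerate}
\item $A'(r,1)\simeq X(\Sigma_{g,n},\mu_2)$,
\item $A(r,2)\simeq X(\Sigma_{g,n},\G_m)$,
\item $A(r,4)\simeq X(\Sigma_{g,n},\SL_2)$,
\end{enumerate}
under which the Coxeter invariant and the boundary monodromy determine each other. Consequently, each of these braid group actions extends to $\Gamma_{g,n}$.
\end{theorem}

The isomorphisms and the matrix model for the Clifford algebra that we use are those of \cite{FW}. What changes is the verification. The original proof computes the three pin groups and their quotients, passes through two intermediate moduli spaces, and compares explicit words for the twists and the boundary curves. We regard a point of $S(m)^r$ as a representation of a free product of $r$ groups of order two, and restrict it to the even subgroup, which is $\pi_1(\Sigma_{g,n})$. Equivariance and the boundary statement are then immediate, for all three spheres at once. The double cover behind this description is that of Birman and Hilden \cite{BH}. For its use with local systems on the twice-punctured torus, see \cite{DL,LO}.

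Our second goal is the Diophantine theorem of \cite{FW}. A \emph{Stokes matrix} of rank $4$ is a matrix of the form
\begin{equation}\label{eq:s}
s=\begin{bmatrix}1&a&e&d\\0&1&b&f\\0&0&1&c\\0&0&0&1\end{bmatrix}.
\end{equation}
Viewing $\frac12(s+s^T)$ as the Gram matrix of four unit vectors, we obtain from \eqref{eq:move} an action of $B_4$ on such matrices. It preserves integrality, and it preserves each variety
$$V_p(4)=\{s:\det(\lambda+s^{-1}s^T)=p(\lambda)\}.$$

\begin{theorem}\label{mainthm2}
Let $p\in\Z[\lambda]$ be monic and reciprocal of degree $4$. If $p(1)\neq0$ and $p\neq(\lambda+1)^4$, then the integral points of $V_p(4)$ form finitely many $B_4$-orbits. In particular, this holds whenever $\disc(p)\neq0$.
\end{theorem}

The last assertion is \cite[Theorem 1.3]{FW}. It follows from the first because reciprocity gives $p'(1)=2p(1)$, so that $1$ is never a simple root. The weaker hypothesis appears to be new, and it is sharp: when it fails, there are either no integral orbits or infinitely many (Proposition \ref{sharp}). Two of the excluded polynomials have been studied closely. De Thanhoffer de Volcsey and Van den Bergh \cite{dTVdB} classified the integral points for $(\lambda+1)^4$, and Loginov and Orlov \cite{LO} classified those for $(\lambda-1)^4$ that satisfy a positivity condition.

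The proof of finiteness in \cite{FW} uses Theorem \ref{mainthm} to invoke Whang's finiteness theorem for local systems \cite{Whang}, which rests on twisted harmonic maps and systolic inequalities. It then treats the local systems not covered by that theorem through a further analysis on subsurfaces. Our proof works with the six integers in \eqref{eq:s}. It uses no surfaces and no earlier finiteness theorem.

The idea is to choose $s$ in its orbit with $|a|$ minimal. If $|a|\geq3$, then Vieta descent on a cubic surface, with $a$ held fixed, achieves $b^2+e^2-abe=O(a^2)$. Reducing the pair $(b,e)$ gives
$$(|a|-2)a^2\leq(|a|-2)\min(b^2,e^2)\leq|b^2+e^2-abe|=O(a^2),$$
so $a$ is bounded. This comparison replaces the analytic input. The same descent, together with one divisibility relation, then bounds the other entries.

Vieta descent goes back to Markoff \cite{Markoff}; see \cite{GS,Whang,Shin} for integral points on the cubics attached to the one-holed torus and the four-holed sphere. Our cubic is the classical Fricke cubic of a four-holed sphere with two equal boundary traces. It and its degenerate conic sections already occur in \cite[Section 6.3]{FW}. We derive what we need about them directly.

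\subsection*{Organization of the paper}
Section \ref{sect:2} expresses the Coxeter invariant by $2\times2$ matrices, and Section \ref{sect:3} proves Theorem \ref{mainthm}. The last two sections are independent of these. Section \ref{sect:4} collects identities for Stokes matrices, and Section \ref{sect:5} proves Theorem \ref{mainthm2} and its converse.

\section{Points on spheres}\label{sect:2}
Throughout this section and the next, $m\in\{1,2,4\}$. We recall the group structure on $S(m)$ in Section \ref{sect:2.1}, and describe the Coxeter invariant in Section \ref{sect:2.2}.

\subsection{Spheres as groups}\label{sect:2.1}
Define an algebra $E$, an anti-involution $x\mapsto\bar x$ of $E$, and groups $G$ and $H$ by the following table.
$$\begin{array}{c|c|c|c|c}
m&E&x\mapsto\bar x&G&H\\\hline
1&\C&\text{identity}&\mu_2&\Ort(1)\\
2&\C\times\C&\text{exchange of factors}&\G_m&\SO(2)\\
4&\Mat_2(\C)&\text{adjugate}&\SL_2&\SO(4)
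\end{array}$$
The scalar $q(x)=x\bar x=\bar xx$ is a nondegenerate quadratic form of rank $m$, so we may take $(E,q)$ as our quadratic space. Then $S(m)=G$, and $\bar u=u^{-1}$ for $u\in G$.

The group $G\times G$ acts on $E$ by the isometries $(h,k)\cdot x=hxk^{-1}$, and its image in $\Ort(m)$ is $H$. This is clear for $m=1$. For $m=2$ and $4$, the kernel consists of the pairs $(h,h)$ with $h$ central, so the image is closed and connected of dimension $1$ and $6$, respectively, and hence equals $\SO(m)$. The three spaces on the left in Theorem \ref{mainthm} are therefore all given by $G^r\git(G\times G)$.

We will use the following observation twice. If $Y$ is an affine $G$-variety and $G\times G$ acts on $Y\times G$ by $(h,k)\cdot(y,u)=(h\cdot y,huk^{-1})$, then
\begin{equation}\label{eq:quot}
(Y\times G)\git(G\times G)=Y\git G,
\end{equation}
because the functions invariant under $1\times G$ are exactly the functions on $Y$.

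\subsection{Coxeter invariants}\label{sect:2.2}
For $x\in E$, put
$$j(x)=\begin{bmatrix}0&x\\\bar x&0\end{bmatrix}\in\Mat_2(E).$$
We have $j(x)^2=q(x)$, and hence $j(u)j(v)+j(v)j(u)=2\langle u,v\rangle$. For $u,v,h,k\in G$, this and a matrix multiplication give
\begin{equation}\label{eq:j}
j(u\tl v)=j(u)j(v)j(u),\qquad j(hxk^{-1})=\diag(h,k)\,j(x)\diag(h,k)^{-1}.
\end{equation}

\begin{proposition}\label{coxeter}
For $u\in G^r$, define $y,z\in G$ by
$$j(u_1)\cdots j(u_r)=\begin{bmatrix}y&0\\0&z\end{bmatrix}\ \text{($r$ even)},\qquad
j(u_1)\cdots j(u_r)=\begin{bmatrix}0&y\\z&0\end{bmatrix}\ \text{($r$ odd)}.$$
The Coxeter invariant of $u$ in $\Pin(m)\git H$ determines, and is determined by, the pair $([y],[z])\in(G\git G)^2$ if $r$ is even, and the class $[yz]\in G\git G$ if $r$ is odd.
\end{proposition}

\begin{proof}
The map $j$ extends to an algebra homomorphism $\Cl(q)\to\Mat_2(E)$. This is injective, by inspection for $m=1$ and because $\Cl(q)$ is simple for even $m$. It thus embeds $\Pin(m)$ as a closed subgroup of the group $\widetilde G$ of diagonal and antidiagonal matrices whose nonzero entries lie in $G$. By \eqref{eq:j}, the embedding is equivariant for $G\times G$, acting on $\Pin(m)$ through $H$ and on $\widetilde G$ by conjugation. Since $G\times G$ is reductive, the induced morphism
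$$\Pin(m)\git H\to\widetilde G\git(G\times G)$$
is a closed embedding. The quotient of the diagonal part of $\widetilde G$ is $(G\git G)^2$. The quotient of the antidiagonal part is $G\git G$, by \eqref{eq:quot} in the coordinates $(yz,y)$.
\end{proof}

\section{Local systems}\label{sect:3}
In Section \ref{sect:3.1}, we recall the description of $\Sigma_{g,n}$ as a double cover. In Section \ref{sect:3.2}, we use it to prove Theorem \ref{mainthm}.

\subsection{Double covers}\label{sect:3.1}
Let $\Sigma\to\D$ be the double cover of a closed disc branched at $r$ interior points on a line. It has Euler characteristic $2-r$ and $n$ boundary curves, so $\Sigma\simeq\Sigma_{g,n}$. Fix a base point on $\partial\D$ and a lift of it. Let $t_1,\dots,t_r$ be the standard loops around the branch points, so that $w=t_1\cdots t_r$ is the boundary loop.

Away from the branch points, the cover corresponds to the subgroup of words of even length in the $t_i$. Filling in the ramification points kills the conjugates of the $t_i^2$. Hence $\pi_1(\Sigma)$ is the even subgroup of
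$$W=\langle t_1,\dots,t_r\mid t_1^2=\dots=t_r^2=1\rangle.$$
It is free of rank $r-1$ and is generated by the $r-1$ elements $\alpha_i=t_it_{i+1}$, which therefore form a free basis. Lifting $\partial\D$ shows that the boundary curves of $\Sigma$ are represented by
\begin{equation}\label{eq:boundary}
w\ \text{ and }\ t_1wt_1\quad\text{($r$ even)},\qquad w^2\quad\text{($r$ odd)}.
\end{equation}

We need two classical facts. First, the half twist along the segment joining the $i$th and $(i+1)$st branch points acts by Artin's automorphism \cite{Artin}
\begin{equation}\label{eq:artin}
\tau_i\colon\quad t_i\mapsto t_it_{i+1}t_i^{-1},\quad t_{i+1}\mapsto t_i,\quad t_l\mapsto t_l\quad(l\neq i,i+1).
\end{equation}
Second, the preimages of these segments form a chain of curves with regular neighborhood $\Sigma$, and each half twist lifts to the Dehn twist along the corresponding curve; see \cite{BH} or \cite[Section 9.4]{FM}. Thus the image of $\sigma_i$ in $\Gamma_{g,n}$ acts on $\pi_1(\Sigma)\subset W$ by the restriction of $\tau_i$.

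We orient $\Sigma$ so that these twists are left twists. The loops \eqref{eq:boundary} then either all agree or all disagree with the boundary orientation. Inverting every boundary monodromy has no effect on the statement of Theorem \ref{mainthm}.

\subsection{Proof of Theorem \ref{mainthm}}\label{sect:3.2}
Given $u\in G^r$, define $R_u\colon W\to\widetilde G$ by $R_u(t_i)=j(u_i)$. Even words are sent to diagonal matrices, so the upper left entry of $R_u$ defines a representation
$$\rho_u\colon\pi_1(\Sigma)\to G,\qquad\rho_u(\alpha_i)=u_iu_{i+1}^{-1}.$$
Since the $\alpha_i$ are a free basis, $u\mapsto(\rho_u,u_r)$ is an isomorphism of varieties
$$G^r\simeq\Hom(\pi_1(\Sigma),G)\times G.$$
On the right, $(h,k)$ acts by $(\rho,u_r)\mapsto(h\rho h^{-1},hu_rk^{-1})$. By \eqref{eq:quot}, we obtain
$$G^r\git(G\times G)\simeq X(\Sigma,G).$$

By \eqref{eq:j} and \eqref{eq:artin}, we have $R_{\sigma_iu}=R_u\circ\tau_i$. Restricting to even words shows that the isomorphism is $B_r$-equivariant.

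Finally, $R_u(w)$ is the matrix in Proposition \ref{coxeter}. So $\rho_u$ sends the loops \eqref{eq:boundary} to $y$ and $u_1zu_1^{-1}$ if $r$ is even, and to $yz$ if $r$ is odd. By that proposition, the boundary monodromy and the Coxeter invariant determine each other.\qed

\section{Stokes matrices}\label{sect:4}
From now on, $s=(a,b,c,d,e,f)$ denotes an integral matrix \eqref{eq:s}. We attach to $s$ a point on a cubic surface in Section \ref{sect:4.1}, and realize the Vieta involutions of that surface by moves on $s$ in Section \ref{sect:4.2}.

\subsection{A cubic surface}\label{sect:4.1}
Put
\begin{align*}
P&=ac+bd-ef,\\
Q&=a^2+b^2+c^2+d^2+e^2+f^2-abe-adf-bcf-cde+abcd-4.
\end{align*}
The polynomial $p(\lambda)=\det(\lambda+s^{-1}s^T)=\det(\lambda s+s^T)$ is reciprocal. Its coefficient of $\lambda^3$ is $\tr(s^{-1}s^T)=-Q$, and $p(-1)=P^2$ because $P$ is the Pfaffian of $s-s^T$. Therefore
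$$p(\lambda)=\lambda^4-Q\lambda^3+(P^2-2Q-2)\lambda^2-Q\lambda+1.$$
In particular, $p$ determines $Q$ and $|P|$, and the hypotheses of Theorem \ref{mainthm2} read
\begin{equation}\label{eq:hyp}
p(1)=P^2-4Q\neq0,\qquad(P,Q)\neq(0,-4).
\end{equation}

\begin{definition}
We associate to $s$ the integers
\begin{gather*}
N=b^2+e^2-abe,\qquad N'=d^2+f^2-adf,\\
x=N+a^2-2,\qquad x'=N'+a^2-2,\qquad y=c,\qquad z=c+abd-bf-de,\\
K=a^2+Q,\qquad L=aP,\qquad M=-P^2-(a^2-2)(Q+2).
\end{gather*}
\end{definition}

The definitions of $P$, $z$, and $Q$ can be rewritten as
\begin{gather}
ef-bd=ay-P,\qquad(ab-e)d-bf=z-y,\label{eq:linear}\\
N+N'+yz=Q+4-a^2.\label{eq:sum}
\end{gather}

\begin{proposition}\label{cubic}
We have $x+x'=K-yz$ and
\begin{equation}\label{eq:cubic}
x^2+y^2+z^2+xyz=Kx+L(y+z)+M.
\end{equation}
\end{proposition}

\begin{proof}
The first identity is \eqref{eq:sum}. If $\omega^2-a\omega+1=0$, then \eqref{eq:linear} gives
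$$(e-b\omega)(f-d\omega)=(ay-P)+(z-y)\omega.$$
Multiply over the two roots $\omega$, counted with multiplicity. With $\kappa=a^2-2$, this yields
$$NN'=y^2+z^2+\kappa yz-L(y+z)+P^2.$$
On the other hand, the first identity gives
$$NN'=(x-\kappa)(x'-\kappa)=xx'+\kappa yz-\kappa(Q+2).$$
Hence $xx'=y^2+z^2-L(y+z)-M$. Now substitute $x'=K-yz-x$.
\end{proof}

\begin{lemma}\label{divide}
If $a=\pm2$, then $\gcd(N,N')$ divides $p(1)^2$.
\end{lemma}

\begin{proof}
Write $a=2\epsilon$. Then $N=(e-\epsilon b)^2$ and $N'=(d-\epsilon f)^2$. The first row of $s+s^T$ minus $\epsilon$ times the second is $(0,0,e-\epsilon b,d-\epsilon f)$, and $\det(s+s^T)=p(1)$.
\end{proof}

\subsection{Braids and Vieta involutions}\label{sect:4.2}
Regard $s+s^T$ as the Gram matrix of a basis $(v_1,\dots,v_4)$ of $\Z^4$ for a symmetric form $(\cdot,\cdot)=2\langle\cdot,\cdot\rangle$. Then $u\tl v=(u,v)u-v$, and $\sigma_i$ acts by the change of basis \eqref{eq:move}. For example, $\sigma_1$ fixes $a$ and $c$, and acts on the other entries by
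\begin{equation}\label{eq:sigma}
(b,e)\mapsto(e,ae-b),\qquad(f,d)\mapsto(d,ad-f).
\end{equation}
It preserves $N$, $N'$, and the two left-hand sides in \eqref{eq:linear}. Hence it preserves $x$, $y$, $z$, $P$, and $Q$.

Let $\widehat B$ be the group of transformations of Stokes matrices generated by $B_4$ and by reversing the order of the basis. The reversal conjugates $\sigma_i$ to $\sigma_{4-i}^{-1}$, so each $\widehat B$-orbit is a union of at most two $B_4$-orbits.

Applying $\sigma_1,\sigma_2,\sigma_3$ in turn gives the basis $(v_1\tl v_2,v_1\tl v_3,v_1\tl v_4,v_1)$. It has the same Gram matrix as $(v_2,v_3,v_4,v_1)$, since $v\mapsto v_1\tl v$ is an isometry fixing $v_1$. So $\widehat B$ contains the dihedral group of the square with vertices $v_1,\dots,v_4$, sides $a,b,c,d$, and diagonals $e,f$. This dihedral group visibly preserves $P$ and $Q$, and it conjugates $\sigma_1$ to $\sigma_2$ and to $\sigma_3$. Therefore $P$ and $Q$ are $\widehat B$-invariant.

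\begin{proposition}\label{vieta}
Put $y'=L-xz-y$ and $z'=L-xy-z$. There are elements of $\widehat B$ that fix $a$ and send $(x,y,z)$ to each of
$$(x',y,z),\qquad(x,z,y),\qquad(x,y,z'),\qquad(x,y',z).$$
\end{proposition}

\begin{proof}
Consider the following three bases and their Stokes matrices:
$$\begin{array}{ll}
(v_2,v_1,v_4,v_3),&(a,d,c,b,f,e);\\
(v_1,v_2,v_2\tl v_3,v_1\tl v_4),&(a,b,z,d,ab-e,ad-f);\\
(v_2,v_1,v_3,v_3\tl v_4),&(a,e,c,bc-f,b,ce-d).
\end{array}$$
The first move is dihedral. The second is obtained by applying $\sigma_2$, exchanging the second and fourth vectors, applying $\sigma_1$, and rotating. The third is $\sigma_3$ followed by the first. So all three belong to $\widehat B$.

The first move exchanges $N$ and $N'$ and fixes $y$ and $z$. The other two fix $N$. The second replaces $y$ by $z$, and replaces $z$ by
$$z+abd-b(ad-f)-d(ab-e)=y.$$
The third fixes $y$, and replaces $z$ by $c-cN-aef+de+bf$. The sum of this number and $z$ is
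$$2c-cN+a(bd-ef)=L-xy,$$
so the number is $z'$. Conjugating the third move by the second gives $(x,y',z)$.
\end{proof}

\section{Diophantine descent}\label{sect:5}
Section \ref{sect:5.1} contains the one lemma of reduction theory that we need. We prove Theorem \ref{mainthm2} in Section \ref{sect:5.2}, and its converse in Section \ref{sect:5.3}.

\subsection{Lemma for conics}\label{sect:5.1}
Fix integers $\mu,\alpha,\beta,\gamma$, and consider the equation
\begin{equation}\label{eq:conic}
X^2+Y^2+\mu XY=\alpha X+\beta Y+\gamma.
\end{equation}

\begin{definition}
The \emph{conjugates} of the coordinates of an integral solution $(X,Y)$ are $X'=\alpha-\mu Y-X$ and $Y'=\beta-\mu X-Y$. The solution is \emph{reduced} if $|X|\leq|X'|$ and $|Y|\leq|Y'|$.
\end{definition}

\begin{lemma}\label{conic}
The reduced solutions of \eqref{eq:conic} have the following properties.
\begin{enumerate}
\item If $|X|\leq|Y|$, then
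$$(|\mu|-2)X^2\leq(|\alpha|+|\beta|)|X|+|\gamma|\quad\text{and}\quad Y^2\leq X^2+|\alpha X|+|\gamma|.$$
\item They are finite in number if $\mu\neq\pm2$. If $\mu=\pm2$, then all but finitely many of them satisfy $X'=X$ and $Y'=Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The second inequality follows from $Y^2\leq|YY'|=|X^2-\alpha X-\gamma|$. For the first, expand $(|Y|-|X|)(|Y'|-|X|)\geq0$ to get
$$|X|\,|\beta-\mu X|\leq|X|(|Y|+|Y'|)\leq X^2+|YY'|\leq2X^2+|\alpha X|+|\gamma|.$$

(2) If $|\mu|\leq1$, the left side of \eqref{eq:conic} is positive definite. If $|\mu|\geq3$, we apply (1), exchanging the variables if necessary. In the remaining case, we may assume $\mu=-2$ after changing the sign of $X$. Then
$$(X-Y)^2=\alpha X+\beta Y+\gamma,$$
$$X'-X=\alpha-2(X-Y),\qquad Y'-Y=\beta+2(X-Y).$$
Suppose that $R=\max(|X|,|Y|)$ is large. The numbers $X,Y,X',Y'$ differ by $O(\sqrt R)$, so they have a common sign. As the solution is reduced, each of $X'-X$ and $Y'-Y$ has that sign or is zero. Their sum is $\alpha+\beta$. If $\alpha+\beta=0$, both vanish. Otherwise both are bounded, hence so is $X-Y$, and the equation
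$$(\alpha+\beta)Y=(X-Y)^2-\alpha(X-Y)-\gamma$$
bounds $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm2}}\label{sect:5.2}
Assume \eqref{eq:hyp}. All bounds and implied constants below depend only on $p$. It suffices to find a matrix with bounded entries in each integral $\widehat B$-orbit in $V_p(4)$.

Choose $s$ in the orbit with $|a|$ minimal and, subject to this, with $|x|+|y|+|z|$ minimal. By Proposition \ref{vieta}, any two of $x,y,z$ form a reduced solution of the conic obtained from \eqref{eq:cubic} by fixing the third. Next, apply a power of $\sigma_1$ to minimize $|b|+|e|$. This leaves $a,x,y,z$ unchanged. Since $\sigma_1^{\pm1}$ send $(b,e)$ to $(e,ae-b)$ and $(ab-e,b)$, the pair $(b,e)$ is now a reduced solution of
\begin{equation}\label{eq:be}
X^2+Y^2-aXY=N.
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{If $|x|,|y|,|z|\geq3$, then $x,y,z=O(1+a^2)$.}

Put $T=\max(1,|K|,|L|,|M|)$, so that $T=O(1+a^2)$. Rename the three coordinates $\mu,X,Y$, with $3\leq|\mu|\leq|X|\leq|Y|$. Then \eqref{eq:cubic} takes the form \eqref{eq:conic}, with
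$$|\alpha|,|\beta|\leq T,\qquad|\gamma|\leq\mu^2+T|\mu|+T\leq(|\mu|+2T)|X|.$$
The first inequality of Lemma \ref{conic}(1) gives $(|\mu|-2)|X|\leq|\mu|+4T$, so $|X|\leq3+4T$. The second then gives $Y=O(T)$.

\medskip\noindent\textbf{Step 2.} \emph{The entry $a$ is bounded.}

Rotations move $b$ and $y=c$ to the position of $a$. Moreover, $\sigma_1$ moves $e$ to the position of $b$, and Proposition \ref{vieta} moves $z$ to the position of $c$. By minimality,
$$|b|,|e|,|y|,|z|\geq|a|.$$
Suppose $|a|\geq3$. Either $|x|\leq2$ or Step 1 applies, so $N=x+2-a^2=O(a^2)$. Lemma \ref{conic}(1), applied to \eqref{eq:be}, now gives
$$(|a|-2)a^2\leq(|a|-2)\min(b^2,e^2)\leq|N|=O(a^2).$$
Hence $a$ is bounded, and so are $K$, $L$, and $M$.

\medskip\noindent\textbf{Step 3.} \emph{The numbers $x,y,z$ are bounded.}

By Step 1, we may assume that one of them has absolute value at most $2$. The other two then form a reduced solution of one of finitely many conics. By Lemma \ref{conic}(2), we may further assume that the small coordinate is $\pm2$ and that the other two equal their conjugates. After exchanging $y$ and $z$ by Proposition \ref{vieta} if necessary, the small coordinate is $x$ or $y$.

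\smallskip\noindent\emph{Case I: the small coordinate is $x=-2$.} The equations $y'=y$ and $z'=z$ give $y=z$ and $aP=0$. Then \eqref{eq:cubic} becomes
$$P^2+a^2(Q+4)=0.$$
Together with $aP=0$, this forces $P=0$, and then $a=0$ by \eqref{eq:hyp}. Now \eqref{eq:sum} reads $b^2+e^2+d^2+f^2+y^2=Q+4$, which bounds $y=z$.

\smallskip\noindent\emph{Case II: the small coordinate is $x=2$, or $y=2\epsilon$ with $\epsilon=\pm1$.} In the former case, put $\theta=y+z$; then $z'=z$ gives $2\theta=L$. In the latter, put $\theta=\epsilon x+z$; then $z'=z$ and $x'=x$ give $2\theta=L=\epsilon K$. Either way, \eqref{eq:cubic} becomes $\theta^2-L\theta+4-2K-M=0$ with $\theta=L/2$. Therefore
$$0=L^2-4(4-2K-M)=(a^2-4)(P^2-4Q),$$
and $a=\pm2$ by \eqref{eq:hyp}. It follows that $N=0$ in the former case, while $N=N'$ in the latter. In both cases, Lemma \ref{divide} gives $|N|,|N'|\leq p(1)^2$. Thus $x$ is bounded, and so is $yz$ by \eqref{eq:sum}. Finally, \eqref{eq:cubic} bounds $y^2+z^2-L(y+z)$, and hence bounds $y$ and $z$.

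\medskip\noindent\textbf{Step 4.} \emph{The orbit contains a matrix with bounded entries.}

We have bounded $a$, $c=y$, $z$, and $N$, and \eqref{eq:sum} bounds $N'$. Suppose first that $N=N'=0$. Then $a\neq\pm2$ by Lemma \ref{divide}, so $a^2-4$ is not a square, and $b=e=d=f=0$.

Otherwise, we may assume $N\neq0$ after applying the first move of Proposition \ref{vieta} if necessary, since that move exchanges $N$ and $N'$ and fixes $a,y,z$. As before, a power of $\sigma_1$ makes $(b,e)$ a reduced solution of \eqref{eq:be}. The exception in Lemma \ref{conic}(2) cannot occur, because $a=\pm2$ and $2e=ab$ would give $N=0$. So $b$ and $e$ are bounded. The equations \eqref{eq:linear} now form a linear system for $(d,f)$ with bounded integer coefficients and determinant $N\neq0$. Hence $d$ and $f$ are bounded as well.\qed

\subsection{The excluded polynomials}\label{sect:5.3}
It remains to see that the hypotheses of Theorem \ref{mainthm2} cannot be weakened.

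\begin{proposition}\label{sharp}
Suppose that $V_p(4)$ has an integral point, and that $p(1)=0$ or $p=(\lambda+1)^4$. Then $V_p(4)$ contains infinitely many integral $B_4$-orbits.
\end{proposition}

\begin{proof}
If $p(1)=0$, the given point has $(P,Q)=(2k,k^2)$ for some $k\in\Z$. So do the matrices $(k,t,2,0,0,t)$ for all integers $t\geq3$. For these matrices, the form $s+s^T$ has radical $\Z(v_3-v_4)$, and the induced form on the quotient lattice has determinant $2(4-k^2-t^2)$. Braids act by integral changes of basis, so this determinant is an invariant of the orbit. Distinct values of $t$ therefore give distinct orbits.

If $p=(\lambda+1)^4$, consider the matrices $(t,3,3,t,2t,3)$ for integers $t\geq1$, which have $(P,Q)=(0,-4)$. By \cite[Theorem A]{dTVdB}, they are pairwise inequivalent under the group generated by braids and sign changes of the basis vectors.
\end{proof}

\end{document}
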